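\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Redshift and charge confinement in static three dimensional space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that Maxwell theory is confining on every static three
dimensional space-time with complete spatial sections which obeys the
null energy condition, provided that $\int^{\infty}n(r)\,dr/r$
diverges, where $n(r)$ is the least value of the lapse within a
distance $r$ of the charge. No weaker lower bound on $n$ is
sufficient, and the energy is estimated with the sharp coefficient.
For the Maxwell-Chern-Simons model we obtain an optimal screening
bound, which needs no energy condition.
\end{abstract}

\section{Introduction}
Confinement of quarks is a property of $QCD$ at long distances, where
perturbation theory does not help. Much of what is known about it
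analytically has therefore been learned from gauge theories in lower
dimensions. In two dimensions the Schwinger model screens or confines
according to the mass and the charge of its fermions \cite{sc}. In
flat three dimensional space-time, Maxwell theory confines
logarithmically: an isolated charge has infinite energy, and two
opposite charges at a distance $L$ have the energy
$(e^2/2\pi)\ln L$ up to a constant. A Chern-Simons term makes the
photon massive \cite{djt} and replaces confinement by screening
\cite{ab}.

Since these are infrared properties, they can be changed by the
background geometry. Negative curvature was proposed as an infrared
regulator in \cite{cw}. Mohseni Sadjadi \cite{sad} computed the static
Green functions on the Poincar\'e patch of $AdS_3$, and found that
Maxwell theory does not confine there while the Maxwell-Chern-Simons
model still screens. He attributed the loss of confinement to the
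curvature, and left general metrics to approximate methods.

Gauge theories in anti de Sitter space have been studied extensively
since then. For the logarithmic fall-off of the Maxwell field in
$AdS_3$ see \cite{mr}, for confinement see \cite{ah}, and for recent
work on screening and on Chern-Simons-matter models see
\cite{ank,cc}. In \cite{bik} it was stressed, for the Schwinger model
on $AdS_2$, that the self-energies of test charges depend on their
positions and must be separated from the interaction potential. All of
these computations rely on the symmetries of the background.

Without symmetry, the question whether a charge has infinite energy is
the question whether a certain weighted surface is parabolic
\cite{gr}. The null energy condition of a static space-time is known
to be a Bakry-\'Emery curvature bound for the optical metric
\cite{bf}. In two spatial dimensions a conformal duality of Wylie
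\cite{wy} turns it into the same bound for the spatial metric, and the
resulting weight is just the one in the Poisson equation of Maxwell
theory. Let $n(r)$ be the minimum of the lapse over a geodesic disk of
radius $r$. With this identification, the volume comparison of Wylie
and Yeroshkin \cite{wye} (see also \cite{kl}) and the classical volume
test for parabolicity \cite{gr} imply confinement when
$\int^{\infty}n^2\,dr/r=\infty$. This is the best general criterion
that we can extract from earlier work, and it is not the true
threshold.

In this paper we find the threshold. By moving the center of the
comparison from one length scale to the next, we show that under the
null energy condition the field of a charge $e$ has, within a distance
$b$, an energy of at least $(e^2/4\pi)\int^{b}n\,dr/r$ to leading
order whenever this integral diverges. If a prescribed profile makes
the integral converge, we construct a non-confining space-time whose
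$n$ lies above that profile. No symmetry, asymptotic form or value of
the cosmological constant is assumed. It follows that curvature
compatible with the null energy condition cannot remove confinement by
itself: an unbounded redshift is required, and it is present in the
example of \cite{sad}. We also bound the energy and the interaction
potential of a pair of charges, and characterize Minkowski space-time
as the extremal case. Finally we show that the Maxwell-Chern-Simons
model screens on every static background with complete spatial
sections.

We set $\hbar=c=1$, and write $z_+=\max(z,0)$.

\section{Confining aspects of Maxwell theory on static space-times}

Let the metric be
\begin{equation}\label{metric}
ds^2=N^2dt^2-h_{ij}dx^idx^j ,
\end{equation}
where $(\Sigma,h)$ is a smooth, connected, complete and non-compact
surface without boundary, and the lapse $N$ is a smooth positive
function on $\Sigma$. The distance, area element, covariant derivative
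and Gaussian curvature of $h$ are denoted by $d$, $d\sigma$, $\nabla$
and $K$, and $D(p,r)$ is the closed disk of radius $r$ about $p$.

Let $u=N^{-1}\partial_t$ and let $v,w$ be an orthonormal frame of
$\Sigma$. The Ricci tensor of (\ref{metric}) has the components
$R(u,u)=\nabla^2N/N$, $R(v,v)=K-v^iv^j\nabla_i\nabla_jN/N$ and
$R(u,v)=0$. For the null vector $k=u+v$ this gives
$R(k,k)=K+w^iw^j\nabla_i\nabla_jN/N$. The null energy condition,
$R(k,k)\geq0$ for all null $k$, is thus the matrix inequality
\begin{equation}\label{nec}
S_{ij}:=Kh_{ij}+\frac{\nabla_i\nabla_jN}{N}\geq0 ,
\end{equation}
which is assumed in this section unless stated otherwise. It holds for
any static solution of the Einstein equations whose matter obeys the
null energy condition, whatever the cosmological constant. In the
notation of \cite{wye}, $S={\rm Ric}^1_f$ with $f=\ln N$.

In terms of the fields $E$ and $B$ seen by static observers, the Gauss
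law and the Killing energy in a region $\Omega$ are
\begin{equation}\label{gauss}
\nabla\cdot E=\rho,\qquad
U(\Omega)=\frac12\int_{\Omega}N\left(|E|^2+B^2\right)d\sigma .
\end{equation}
For an electrostatic field $E=-\nabla\Phi/N$, so that $1/N$ acts as a
dielectric function. We call the theory \emph{confining} if every
field whose source $\rho$ has compact support and nonzero total charge
has infinite energy. Only the Gauss law will be used, so our lower
bounds hold for any boundary conditions, and also for fields which are
not static.

Suppose that all the charge inside $D(p,b)$ lies in $D(p,a)$, and that
it adds up to $e\neq0$. Let $\chi$ be a Lipschitz function which
equals $1$ on $D(p,a)$ and vanishes outside $D(p,b)$. The Gauss law
gives $e=-\int E\cdot\nabla\chi\,d\sigma$. By the Schwarz inequality,
if $\nabla\chi$ vanishes almost everywhere outside $\Omega$, then
\begin{equation}\label{schwarz}
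U(\Omega)\geq\frac{e^2}{2}
\left(\int\frac{|\nabla\chi|^2}{N}\,d\sigma\right)^{-1}.
\end{equation}

To estimate the integral we use geodesic polar coordinates
$h=dr^2+J^2d\theta^2$ about a point $o$, which need not be $p$. They
cover $\Sigma$ up to the cut locus of $o$, which has zero area. Along
a radial geodesic $J''+KJ=0$, $J(0)=0$, $J'(0)=1$, and $J>0$ before
the cut point. For $P:=NJ'-JN'$ we find
\begin{equation}\label{P}
P'=-NJ\,S_{rr}\leq0,\qquad P(0)=N(o),\qquad
\left(\frac JN\right)'=\frac{P}{N^2},
\end{equation}
and hence
\begin{equation}\label{comp}
\frac{J}{N}\leq N(o)\int_0^r\frac{dr'}{N^2}.
\end{equation}
This is the two dimensional case of the volume element comparison of
\cite{wye}. Now let $t_1<t_2$ be such that $D(p,a)\subset D(o,t_1)$
and $D(o,t_2)\subset D(p,b)$, and let $N\geq N_1>0$ on $D(o,t_2)$.
Then $J/N\leq N(o)r/N_1^2$ in this disk. Take
$\chi=\ln(t_2/r)/\ln(t_2/t_1)$ for $t_1<r<t_2$, continued by $1$
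inside and by $0$ outside. The integral in (\ref{schwarz}) is at most
$2\pi N(o)/[N_1^2\ln(t_2/t_1)]$, so
\begin{equation}\label{ring}
U\big(\{t_1<d(o,\cdot)<t_2\}\big)\geq
\frac{e^2}{4\pi}\,\frac{N_1^2}{N(o)}\,\ln\frac{t_2}{t_1}.
\end{equation}

Let us define
\begin{equation}\label{defs}
n(r)=\min_{D(p,r)}N,\qquad I(a,b)=\int_a^b n(r)\frac{dr}{r},
\end{equation}
and let $U(a,b)$ be the energy in $a<d(p,\cdot)<b$. If we keep $o=p$,
eq.(\ref{ring}) gives only the coefficient $n^2/N(p)$, which is too
small when the lapse decreases. We therefore use a different center at
each scale.

Fix $\lambda>3$, put $r_k=a\lambda^k$ and $n_k=n(r_k)$, and let $m$ be
the integer for which $r_m\leq b<r_{m+1}$. For $0\leq k<m$ choose
$o_k\in D(p,r_k)$ with $N(o_k)=n_k$. The triangle inequality gives
\begin{equation}
D(p,r_k)\subset D(o_k,2r_k),\qquad
D(o_k,(\lambda-1)r_k)\subset D(p,r_{k+1}).
\end{equation}
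So the ring $2r_k<d(o_k,\cdot)<(\lambda-1)r_k$ encloses the charge and
lies in the region $r_k<d(p,\cdot)<r_{k+1}$. In particular these rings
are disjoint. We apply (\ref{ring}) to each of them with
$N_1=n_{k+1}$, and add:
\begin{equation}\label{sum}
\frac{4\pi}{e^2}U(a,b)\geq\ln\frac{\lambda-1}{2}\,
\sum_{k=0}^{m-1}\frac{n_{k+1}^2}{n_k}.
\end{equation}
A single term can be much smaller than $n_{k+1}$, but the losses
telescope. Indeed $n_{k+1}^2/n_k\geq2n_{k+1}-n_k$, and since $n$ is
non-increasing we have, with $\tau=\ln\lambda$ and $I=I(a,b)$,
\begin{equation}
\sum_{k=0}^{m-1}\frac{n_{k+1}^2}{n_k}\geq\sum_{k=0}^{m}n_k-2n_0
\geq\frac{I}{\tau}-2n(a).
\end{equation}
Moreover $(\lambda-1)/2\geq\lambda/3$. Thus for every $\tau>\ln3$
\begin{equation}\label{tau}
\frac{4\pi}{e^2}U(a,b)\geq(\tau-\ln3)\left(\frac{I}{\tau}-2n(a)\right).
\end{equation}
If $I>n(a)\ln9$ we may choose $\tau^2=I\ln3/(2n(a))$, and otherwise we
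use $U\geq0$. We arrive at our main inequality,
\begin{equation}\label{main}
U(a,b)\geq\frac{e^2}{4\pi}
\left(\sqrt{I(a,b)}-\sqrt{n(a)\ln9}\,\right)_+^2 .
\end{equation}
Letting $b\to\infty$, we conclude that \emph{on a space-time
(\ref{metric}) which obeys the null energy condition, Maxwell theory
is confining if}
\begin{equation}\label{crit}
\int^{\infty}n(r)\frac{dr}{r}=\infty .
\end{equation}
This condition does not depend on $p$, by the triangle inequality. It
holds whenever the lapse has a positive lower bound, however negative
$K$ may be. It also holds for $n\sim1/\ln r$, for which
$\int^{\infty}n^2dr/r$ converges.

Next consider charges $e$ and $-e$ spread over $D(p,a)$ and $D(q,a)$,
with $L=d(p,q)>2a$. Their total energy is at least $U(a,L/2)$. Under
(\ref{crit}) it therefore diverges as $L\to\infty$ with $p$ fixed,
uniformly in the direction of $q$. The energy counted here lies at a
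distance of at least $L/2$ from $q$, so the divergence does not come
from the field close to the moving charge.

The interaction potential, which is the quantity computed in
\cite{sad}, can also be bounded directly. Let $G$ be any solution of
$-\nabla\cdot(N^{-1}\nabla G)=\delta_p$ on $\Sigma$. A probe $-e$ at
$q$, in the field of a charge $e$ at $p$, has the energy
$U_{int.}(q)=-e^2G(q)$, which contains no self-energy. For $\eta>0$
take a smooth domain $\Omega$ with
$D(p,L)\subset\Omega\subset D(p,L+\eta)$, and let $g$ solve the same
equation in $\Omega$ with $g=0$ on $\partial\Omega$. Let $M$ be the
maximum of $g$ on the circle $d(p,\cdot)=a$, attained at $x_0$. By the
maximum principle $g\leq M$ on $\Omega\setminus D(p,a)$. Multiplying
the equation of $g$ by $\min(g,M)$ and integrating gives
\begin{equation}
M=\int_{\{g\leq M\}}\frac{|\nabla g|^2}{N}\,d\sigma .
\end{equation}
So $M\geq2U(a,L)$, where $U$ refers to the field $-\nabla g/N$ of a
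unit charge and obeys (\ref{main}). The function $G-g$ solves the
homogeneous equation in $\Omega$, hence
$G(x_0)-M\geq\min_{\partial\Omega}G$. Letting $\eta\to0$ we obtain
\begin{equation}\label{int}
\max_{d(p,q)=L}U_{int.}(q)\geq\frac{e^2}{2\pi}
\left(\sqrt{I(a,L)}-\sqrt{n(a)\ln9}\,\right)_+^2
-e^2\max_{d(p,x)=a}G(x).
\end{equation}
The last term does not depend on $L$. Thus, under (\ref{crit}), no
choice of Green function gives an interaction potential which is
bounded above. For $N=1$ the leading term of (\ref{int}) is the flat
potential $(e^2/2\pi)\ln L$.

The flat coefficient can be recovered for the total energy of the pair
as well, in every direction. Assume that $N_*:=\inf N>0$, and that
there is a constant $\kappa$ such that
\begin{equation}\label{kappa}
N(x)\leq\kappa\min_{D(x,2a)}N\quad\mbox{for all }x\in\Sigma .
\end{equation}
This is true if $N$ is bounded above, or if the acceleration
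$|\nabla\ln N|$ of the static observers is bounded. Let
$T=\ln(L/2a)>1$ and $W=4\pi U(a,L/2)/e^2$, and denote by $C_1,C_2,C$
constants which depend only on $\kappa$. We claim that
\begin{equation}\label{W}
W\geq N_*\left(T-CT^{3/4}\right).
\end{equation}
We may suppose that $W\leq N_*T$. Eq.(\ref{ring}) with $o=p$, $t_1=a$
and $t_2=2a$ gives $W\geq N(p)\ln2/\kappa^2$, so that
$n(a)\leq\kappa^2N_*T/\ln2$. Then (\ref{main}) implies
$I(a,L/2)\leq C_1N_*T$. For $a'=a\exp\sqrt T$ we have
$n(a')\sqrt T\leq I(a,a')$, and so $n(a')\leq C_1N_*\sqrt T$. We now
use (\ref{main}) again, between the radii $a'$ and $L/2$:
\begin{equation}
\sqrt W\geq\sqrt{N_*(T-\sqrt T)}-\sqrt{C_1N_*\sqrt T\ln9}
\geq\sqrt{N_*}\left(\sqrt T-C_2T^{1/4}\right).
\end{equation}
This proves (\ref{W}) with $C=2C_2$. The same argument applies around
$q$, and the two regions are disjoint. Hence the energy of the pair
satisfies
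\begin{equation}\label{pair}
U\geq\frac{e^2N_*}{2\pi}\left[\ln\frac{L}{2a}
-C\left(\ln\frac{L}{2a}\right)^{3/4}\right],
\end{equation}
uniformly in both positions. The leading term is the flat result,
redshifted by $N_*$.

Let us see when the flat coefficient is attained for a single charge.
Suppose that $N$ has its minimum at $p$, and scale $t$ so that
$N(p)=1$. Eq.(\ref{ring}) gives $U(a,b)\geq(e^2/4\pi)\ln(b/a)$. Assume
that for some field
\begin{equation}\label{eq}
\liminf_{b\to\infty}\frac{U(a,b)}{\ln b}=\frac{e^2}{4\pi}.
\end{equation}
Use polar coordinates about $p$ and set $J=0$ beyond the cut points.
By (\ref{comp}), $J/N\leq s\leq r$, where $s=\int_0^rN^{-2}dr'$. If
$\int(J/N)\,d\theta\leq2\pi(1-\delta)r$ held for some $\delta>0$ and
all large $r$, the derivation of (\ref{ring}) would contradict
(\ref{eq}). By Fatou's lemma, therefore,
\begin{equation}\label{ls}
\limsup_{r\to\infty}\frac{J}{Nr}=1\quad\mbox{for almost every }\theta .
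\end{equation}
In such a direction there is no cut point. Also $P\equiv1$, because
$P$ is non-increasing and $(J/N)'=P/N^2$ with $N\geq1$. By continuity
both properties hold in all directions. So the polar coordinates are
global, $J=Ns$, and $S_{rr}=0$. Since $S\geq0$, the mixed component
$S_{r\theta}=(J/N)\,\partial_r(\partial_\theta N/J)$ vanishes too. As
$\partial_\theta N/J\to0$ at the critical point $p$, the functions $N$
and $J$ depend only on $r$.

The remaining component of (\ref{nec}) now says that $\gamma:=J'/N$ is
non-increasing, with $\gamma(0)=1$. From $J=Ns$ we get
\begin{equation}\label{gam}
s\,(\ln N)'=\gamma-N^{-2}.
\end{equation}
Suppose that $\gamma\leq1-2\delta$ for $r\geq r_*$, with
$0<\delta<1/2$. If $N^{-2}\geq1-\delta$ at some $r\geq r_*$, then
(\ref{gam}) gives $(\ln N)'\leq-\delta/r$ from there on, which is
incompatible with $N\geq1$. If instead $N^{-2}<1-\delta$ for all
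$r\geq r_*$, then (\ref{ls}) fails. Hence $\gamma\equiv1$. Then $N$ is
non-decreasing by (\ref{gam}), and (\ref{ls}) forces $N\equiv1$ and
$J=r$. Therefore \emph{among the space-times considered here whose
lapse attains its minimum, (\ref{eq}) occurs only in Minkowski
space-time.}

We now show that (\ref{crit}) cannot be weakened. Take
\begin{equation}\label{ex}
ds^2=\nu(x)^2dt^2-dx^2-dy^2 ,
\end{equation}
with $\nu$ smooth, positive, non-increasing and convex. Then
$S={\rm diag}(\nu''/\nu,0)\geq0$, and $n(r)=\nu(r)$ about the origin.
Let $F(\theta)$ be a smooth function supported in $|\theta|<\pi/3$,
with $\int F\,d\theta=1$. The radial field $E_r=eF(\theta)/r$, cut off
smoothly inside $r<a$, has a source of total charge $e$ in this disk.
Since $x\geq r/2$ on its support,
\begin{equation}
U(a,\infty)\leq\frac{e^2}{2}\int F^2d\theta
\int_a^{\infty}\nu(r/2)\frac{dr}{r}.
\end{equation}
So in the family (\ref{ex}) the condition (\ref{crit}) is necessary as
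well as sufficient. When it fails, the energy needed to separate a
pair along the positive $x$ axis is bounded too. To see this, subtract
from $E$ its translate by $L$ in that direction. The translate has no
more energy than $E$, so the difference has at most four times that
energy.

Now let $n_*(r)$, $r\geq1$, be any positive non-increasing function
with $\int^{\infty}n_*dr/r<\infty$, and put
\begin{equation}
\nu(x)=\sum_{k=0}^{\infty}c_k\exp\left(1-2^{-k-1}x\right),\qquad
c_k=n_*(2^k)-n_*(2^{k+1}).
\end{equation}
This function is smooth, decreasing and convex. For
$2^j\leq r\leq2^{j+1}$ we have
$\nu(r)\geq\sum_{k\geq j}c_k=n_*(2^j)\geq n_*(r)$. On the other hand
$\int_1^{\infty}\nu\,dr/r$ is at most a constant times
$\sum(k+1)c_k=\sum n_*(2^k)$, which is finite. Thus \emph{for every
such $n_*$ there is a space-time obeying the null energy condition,
with $n\geq n_*$, on which Maxwell theory does not confine.} A horizon
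is not needed for this. If $\nu=(\ln x)^{-2}$ at large $x$, the
geodesics of (\ref{ex}) have $|\dot x|$ bounded by a constant times
$1+\nu^{-1}$, so the space-time is geodesically complete, and yet it
is not confining.

The energy condition cannot be dropped either. For $N=1$ and a
rotationally symmetric plane with $J=r\ln^2r$ at large $r$, the radial
field has the exterior energy $(e^2/4\pi)\int^{\infty}dr/J<\infty$.
Here (\ref{nec}) is violated at large distances only by
$K\sim-2/(r^2\ln r)$. This example is of the type given by Milnor
\cite{mil}.

We can now return to $AdS_3$ with radius $l$. On the Poincar\'e patch,
$h=l^2(dx^2+dy^2)/y^2$ and $N=l/y$. So $n(r)=N(p)\exp(-r/l)$ and
(\ref{crit}) fails, as the result of \cite{sad} requires. In global
coordinates $h$ is the same hyperbolic metric, but $N=\cosh(r/l)$ and
$n=1$. The theory is then confining, and indeed the radial field has
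the familiar energy
\begin{equation}
U(a,b)=\frac{e^2}{4\pi}\ln\frac{\sinh(b/l)}{\sinh(a/l)}.
\end{equation}
The two backgrounds have the same curvature. They differ in the
Killing field which defines rest and energy, and the loss of
confinement found in \cite{sad} is due to the infinite redshift toward
the Poincar\'e horizon.

\section{Screening aspects of Maxwell-Chern-Simons theory on static
space-times}

We now add a Chern-Simons term with topological mass $\mu>0$. In the
notation of \cite{sad}, where this term is induced by a heavy fermion
of charge $s$, $\mu=s^2/4\pi$. The metric is again (\ref{metric}) with
$\Sigma$ complete and oriented, but (\ref{nec}) is not assumed and
$\Sigma$ may be compact. For a suitable orientation the static field
equations are
\begin{equation}\label{mcs}
\nabla\cdot E+\mu B=\rho,\qquad \nabla(NB)+\mu NE=0 .
\end{equation}
With $\Phi:=NB/\mu$, the second equation gives $E=-\nabla\Phi/N$, and
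the first becomes
\begin{equation}\label{H}
(H+\mu^2)\Phi=N\rho,\qquad H:=-N\,\nabla\cdot N^{-1}\nabla .
\end{equation}
On the Poincar\'e patch this is the equation solved in \cite{sad}. The
Chern-Simons term does not contribute to the stress tensor, so the
energy is still given by (\ref{gauss}):
\begin{equation}
U=\frac12\int\left(|\nabla\Phi|^2+\mu^2\Phi^2\right)\frac{d\sigma}{N}.
\end{equation}

The operator $H$ is symmetric and non-negative for the product
$\langle f,f'\rangle=\int ff'\,d\sigma/N$, and has the same principal
part as the Laplacian of $h$. We use two standard consequences of the
completeness of $h$ \cite{ch,cgt}. First, $H$ is essentially
self-adjoint on smooth functions of compact support. Second,
$\cos(t\sqrt H)f$ is supported within a distance $|t|$ of the support
of $f$.

By the first property, for smooth $\rho$ of compact support
eq.(\ref{H}) has exactly one solution of finite energy, namely
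$\Phi=(H+\mu^2)^{-1}f$ with $f=N\rho$. Its energy is
\begin{equation}
U=\frac12\left\langle f,(H+\mu^2)^{-1}f\right\rangle
\leq\frac{1}{2\mu^2}\int N\rho^2d\sigma ,
\end{equation}
so the model is never confining. For two such sources $\rho_1,\rho_2$,
whose supports are at a distance $L$, the energy is
$U_1+U_2+U_{int.}$. Here $U_1,U_2$ are the self-energies and
\begin{equation}
U_{int.}=\left\langle f_1,(H+\mu^2)^{-1}f_2\right\rangle,
\qquad f_i=N\rho_i .
\end{equation}

To estimate $U_{int.}$ we follow the wave equation method of Cheeger,
Gromov and Taylor \cite{cgt}, with a kernel chosen to give the best
constant. For real $\omega$,
\begin{equation}\label{id}
\frac{\cosh\mu L}{\omega^2+\mu^2}=\frac{\cos\omega L}{\omega^2+\mu^2}
+\frac1\mu\int_0^L\sinh\big(\mu(L-t)\big)\cos\omega t\,dt ,
\end{equation}
as one checks by doing the integral. We replace $\omega$ by $\sqrt H$
and take the matrix element between $f_1$ and $f_2$. By the second
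property above, $\langle f_1,\cos(t\sqrt H)f_2\rangle=0$ for
$0\leq t<L$, so the integral drops out. Writing
$\psi_i=(H+\mu^2)^{-1/2}f_i$, we are left with
\begin{equation}
U_{int.}\cosh\mu L=\left\langle\psi_1,\cos(L\sqrt H)\,\psi_2\right\rangle .
\end{equation}
Since $\|\cos(L\sqrt H)\|\leq1$ and
$\langle\psi_i,\psi_i\rangle=2U_i$, it follows that
\begin{equation}\label{screen}
|U_{int.}|\leq\frac{2\sqrt{U_1U_2}}{\cosh\mu L}.
\end{equation}
Thus \emph{on every static space-time with complete spatial sections
the interaction, measured against the self-energies, decays at least
at the flat rate $\mu$.} The curvature and the redshift enter this
bound only through $U_1$ and $U_2$.

The function $1/\cosh\mu L$ cannot be improved for any $L$. On a flat
torus with $N=1$ and period $2L$ in $x$, a uniform line charge at
$x=0$ produces a potential proportional to $\cosh\mu(L-|x|)$ for
$|x|\leq L$. Two equal line charges at $x=0$ and $x=L$ therefore give
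equality in (\ref{screen}), and thin smooth sources come arbitrarily
close to it. On the Poincar\'e patch the potential of \cite{sad},
divided by $\sqrt{N(p)N(q)}$, decays as $\exp[-(\mu+1/2l)L]$, which is
consistent with (\ref{screen}).

The two theories thus depend on the geometry in different ways.
Screening by the Chern-Simons term survives on all these backgrounds,
while under the null energy condition Maxwell confinement can be lost
only through a redshift strong enough to violate (\ref{crit}). Note
that (\ref{crit}) is optimal as a condition on $n$, but it is not
necessary in each individual space-time. For example, identifying $x$
with $x+X$ in the Poincar\'e patch gives the massless BTZ black hole,
on which $n$ still decays exponentially. A net charge sends a nonzero
flux $e'$ toward $y=0$ or toward $y=\infty$, at an energy cost of at
least $(le'^2/2X)\int dy/y$. So this quotient is confining although
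its covering space is not. Finally, we have treated the non-compact
abelian theory on static backgrounds. Rotation, monopoles and light
charged matter are not covered by our estimates.

\end{document}
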